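\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Le}[Th]{Lemma}
\newtheorem{Co}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{De}[Th]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\NK}{NK}
\DeclareMathOperator{\SK}{SK}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Um}{Um}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Map}{Map}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\KMW}{K^{\mathrm{MW}}}
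\newcommand{\sm}{\smallsetminus}
\newcommand{\ra}{\rightarrow}

\begin{document}

\title{Unstable nil-terms of Chevalley groups and of unimodular rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a commutative $\QQ$-algebra $R$ and a simply connected simple Chevalley group $G$ of rank at least two, we calculate the group $G(R[t])/E(R[t])$. It is the product of $G(R)/E(R)$ with the weight spaces of the stable nil-term $\NK_1(R)$ indexed by the degrees of $G$. This solves the stability problem for $\NK_1$ in characteristic zero: for every $n \geq 3$, a stably elementary matrix in $\SL_n(R[t])$ which is elementary at $t=0$ is elementary.

We also calculate the set of elementary orbits of unimodular rows of any length $n\geq 3$ over $R[t]$. No regularity or dimension hypothesis is made on $R$.
\end{abstract}

\maketitle

\section{Introduction}

For a commutative ring $R$, evaluation at $t=0$ gives a splitting
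\begin{equation} \label{stable}
K_1(R[t]) \cong K_1(R) \times \NK_1(R).
\end{equation}
If $R$ contains $\QQ$, the nil-term $\NK_1(R)$ is well understood. Transfers make it a module over the big Witt vectors, and hence a $\QQ$-vector space \cite{Wei}. The Adams operations split it into weight spaces $\NK_1^{(i)}(R)$, $i \geq 1$, which were expressed by differential forms in \cite{CHWW}. In this paper we find the analog of (\ref{stable}) for matrices of a fixed size.

Let $G$ be a simply connected simple Chevalley group of rank $l \geq 2$. The root subgroups generate a normal subgroup $E(R)$ of $G(R)$. Put
\[
K_1^G(R) = G(R)/E(R), \qquad \NK_1^G(R) = \ker \big( K_1^G(R[t]) \ra K_1^G(R) \big).
\]
The unstable nil-term $\NK_1^G(R)$ vanishes for regular rings containing a field, by work of Suslin, Vorst and Stavrova, see \cite{Sta}. For singular rings the basic question is the stability problem: for which $n$ is $\NK_1^{\SL_n}(R) \ra \NK_1(R)$ injective, and what is its image? Suslin \cite{Sus77} answered this for noetherian $R$ and $n \geq \max(3,\dim R+2)$. Below the stable range little seems to be known. The groups $K_1^{\SL_n}$ can be non-abelian there \cite{vdK}, \cite{Bak}, although Rao and Sharma \cite{RS} showed that $K_1^G(R[t])$ is abelian for local $R$ in the linear and symplectic cases.

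We calculate $\NK_1^G(R)$ for all $G$ and all $\QQ$-algebras. Let $d_1, \ldots, d_l$ be the degrees of the Weyl group. A representation $\rho$ of $G$ defines a class in the topological $K$-group $K^{-1}(G(\CC))$. By \cite{Hod} there are representations $\rho_1, \ldots, \rho_l$ such that the components
\[
\mathrm{ch}_{d_j}(\rho_j) \in H^{2d_j-1}(G(\CC);\QQ)
\]
of their Chern characters are exterior generators of $H^\ast(G(\CC);\QQ)$. We fix such a choice. For $\SL_n$ and $\Sp_{2n}$ every $\rho_j$ can be taken to be the standard representation.

\begin{Th} \label{groups}
For every commutative $\QQ$-algebra $R$ there is an isomorphism
\[
K_1^G(R[t]) \xrightarrow{\ \cong\ } K_1^G(R) \times \bigoplus_{j=1}^l \NK_1^{(d_j)}(R).
\]
Its first component sends $g$ to $g(0)$. Its $j$-th further component sends $g$ to the weight $d_j$ part of the class of $\rho_j(g \cdot g(0)^{-1})$.
\end{Th}

The degrees of $\SL_n$ are $2,\ldots,n$, and we obtain the solution of the stability problem in characteristic zero.

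\begin{Co} \label{stability}
For every commutative $\QQ$-algebra $R$ and every $n \geq 3$ the map $\NK_1^{\SL_n}(R) \ra \NK_1(R)$ is injective with image $\bigoplus_{i=2}^n \NK_1^{(i)}(R)$.
\end{Co}

The bound $n \geq 3$ is optimal, because Cohn's matrix in $\SL_2(\QQ[x,t])$ is stably elementary but not elementary. Theorem \ref{groups} also gives an unstable version of Farrell's theorem \cite{Far}.

\begin{Co} \label{infinite}
For every commutative $\QQ$-algebra $R$ the group $\NK_1^G(R)$ is central in $K_1^G(R[t])$. It is either trivial or a $\QQ$-vector space of infinite dimension. It is trivial whenever $\NK_1(R)=0$.
\end{Co}

Our second result concerns the set $\Um_n(R[t])/E_n(R[t])$ of elementary orbits of unimodular rows. Van der Kallen \cite{vdK} gave such orbit sets a group structure when the dimension of the ring is at most $2n-4$. Rao \cite{Rao} studied them over $R[t]$ for local $R$ of dimension $n-1$. Write $s(v) \in K_1$ for the class of the Suslin matrix of a row $v$.

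\begin{Th} \label{rows}
For every commutative $\QQ$-algebra $R$ and every $n \geq 3$ the map
\begin{align*}
\Um_n(R[t])/E_n(R[t]) & \ra \Um_n(R)/E_n(R) \times \NK_1^{(n)}(R) \\
v & \mapsto \big(v(0),\, s(v) - s(v(0))\big)
\end{align*}
is a bijection.
\end{Th}

In particular, for local $R$ the orbit set is the vector space $\NK_1^{(n)}(R)$, whatever the dimension of $R$. Theorem \ref{groups} extends to several variables and to graded rings, see Corollary \ref{graded}. We prove nothing for rings which do not contain $\QQ$.

Transfers increase the size of a matrix, so they do not act on $\NK_1^G(R)$ in an evident way. We replace $R[t]$ by a regular henselian thickening, over which the problem becomes one of motivic homotopy theory. Transfers do act on the layers of a suitable Postnikov tower, and we use them to show that the nil-term of every layer is uniquely divisible. The unstable nil-term then depends only on a rational homotopy type, which we determine.

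The divisibility argument is a variant of the rigidity arguments of Suslin \cite{Sus83} and Gabber \cite{Gab92}. It uses relative Picard groups as in \cite{SV}, and quadratic refinements as in \cite{AD}, \cite{Dru}. The study of singular rings through henselian thickenings which are limits of smooth schemes follows \cite[Appendix A]{EHKSY}. The main homotopy theoretic inputs are theorems of Asok, Bachmann and Hopkins \cite{ABH} and of Asok, Fasel and Hopkins \cite{AFH}.

\medskip
\noindent\textbf{Organization.} Section 2 states the results which we quote. In section 3 we introduce the henselian model. Section 4 contains the transfer argument, and in section 5 we pass from sheaves to spaces. The results stated above are proved in section 6.

\section{Preliminaries}

Throughout, $k = \QQ(\sqrt{-1})$ and $\Gamma = \{1,\sigma\}$ is its Galois group over $\QQ$. Sheaves and cohomology refer to the Nisnevich topology on smooth schemes unless stated otherwise. A sheaf is evaluated on a cofiltered limit of smooth schemes with affine \'etale transition maps by taking the colimit. We call such limits essentially smooth. Our general reference is \cite{Mor}.

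\subsection{Weights}

For a commutative ring $A$ let $K_1^{(d)}(A)$ be the weight $d$ part of $K_1(A) \otimes \QQ$. The parts with $d \geq 2$ add up to $\SK_1(A) \otimes \QQ$. If $A$ is smooth over $\QQ$, then $K_1^{(d)}(A) = H^{2d-1}(\Spec A,\QQ(d))$. This functor is represented by the motivic Eilenberg--Mac Lane space
\[
L_d = K(\QQ(d),2d-1),
\]
which is connected for $d \geq 2$.

The quadric $\sum_{i=1}^d v_iw_i=1$ is an affine bundle over $\Af^d \sm 0$. For $d\geq 2$ its $\SK_1$ is infinite cyclic, generated by the Suslin matrix \cite{Sus82}. This defines a class $s \in K_1(\Af^d \sm 0)$, and $s(v)$ is its pullback along the row $v$. Rationally $s$ has weight $d$ and generates $H^{2d-1}(\Af^d \sm 0,\QQ(d))$.

\subsection{Motivic spaces}

A motivic space is an $\Af^1$-invariant sheaf of spaces. When a smooth scheme is regarded as a motivic space, we mean its motivic localization.

\begin{Th} \label{represent}
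If $A$ is a smooth $\QQ$-algebra and $n\geq 3$, the natural maps
\[
K_1^G(A) \ra [\Spec A, G], \qquad \Um_n(A)/E_n(A) \ra [\Spec A,\Af^n \sm 0]
\]
to the sets of unpointed motivic homotopy classes are bijections.
\end{Th}

By \cite{AHW} the right hand sides are sets of naive homotopy classes. These are identified with the left hand sides by \cite{Sta} and \cite{Fas}.

Let $\sC$ be the smallest class of pointed motivic spaces which contains $S^{4,2} \wedge X_+$ for all smooth $X$ and is closed under homotopy colimits and cofiber extensions. Here $S^{p,q} = S^{p-q} \wedge \Gm^{\wedge q}$. The spaces in $\sC$ are weakly $S^{4,2}$-cellular in the language of \cite{ABH}, and they are simply connected. An example is $\Af^n \sm 0 \simeq S^{2n-1,n}$ for $n \geq 3$.

\begin{Th}[Asok--Bachmann--Hopkins] \label{tower}
Over a field of characteristic zero, let $Y \in \sC$. There is a tower $\cdots \ra Y_1 \ra Y_0 = \ast$ of simply connected pointed motivic spaces under $Y$ such that the connectivity of $Y \ra Y_i$ tends to infinity, and there are fiber sequences
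\[
Y_{i+1} \ra Y_i \ra \Omega^\infty \mathbf{E}_i,
\]
where $\mathbf{E}_i$ is a motivic $\PP^1$-spectrum and $\Omega^\infty \mathbf{E}_i$ is simply connected.
\end{Th}

This is the refined Postnikov tower of \cite[section 4]{ABH}. It rests on \cite{BY} and \cite{Bac}.

We call a pointed sheaf of spaces \emph{simple} if its stalks are connected simple spaces. There is a functorial rationalization $Y \ra Y_\QQ$, which for simple $Y$ is the usual one on stalks \cite{AFH}. It tensors the homotopy sheaves with $\QQ$ and preserves fiber sequences of simple sheaves. The motivic spaces $G$, $L_d$ and $\Af^d \sm 0$ for $d \geq 2$ are simple, being connected $H$-spaces or simply connected.

\begin{Th}[Asok--Fasel--Hopkins \cite{AFH}] \label{spheres}
Over $k$ the map $s \colon \Af^d \sm 0 \ra L_d$ induces an equivalence $(\Af^d \sm 0)_\QQ \simeq L_d$ for every $d \geq 2$.
\end{Th}

\subsection{Homotopy modules}

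A \emph{homotopy module} $M_\ast$ is an object in the heart of the homotopy $t$-structure on motivic spectra over $\QQ$. It consists of strictly $\Af^1$-invariant sheaves $M_q$, which form a graded module over the Milnor--Witt sheaves $\KMW_\ast$. The functor $M_\ast \mapsto M_0$ is exact, and every homotopy sheaf of a space $\Omega^\infty \mathbf{E}$ is of the form $M_0$.

A unit $u$ defines sections $[u]$ of $\KMW_1$ and $\langle u \rangle$ of $\KMW_0$. With $h = 1 + \langle -1 \rangle$ we have
\begin{equation} \label{relations}
[uv] = [u] + \langle u \rangle [v], \quad [u^2] = h[u], \quad \langle u^2 \rangle = 1, \quad \langle u \rangle h = h, \quad h^2 = 2h.
\end{equation}

Let $W$ be noetherian and essentially smooth, let $x \colon U \ra \Af^1_W$ be separated, \'etale and of finite type, and let $\pi \colon U \ra W$ be the projection. The form $dx$ gives a purity isomorphism $\pi^! \simeq S^{2,1} \wedge \pi^\ast$. So for a closed subset $F \subset U$ which is finite over $W$, the counit $\pi_!\pi^! \ra \mathrm{id}$ defines a \emph{transfer}
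\[
\tr \colon H^{p+1}_F(U,M_1) \ra H^p(W,M_0),
\]
see \cite{CD}. It commutes with $h$, with enlarging $F$ and with base change in $W$.

If the zeros of a function $f$ on $U$ lie in $F$, then $[f]$ has a boundary $\partial[f] \in H^1_F(U,\KMW_1)$. If $c$ is a section of $\pi$ and the function $y_c = x - x(c)$ vanishes only along $c$, then $\partial [y_c]$ is the Thom class of $c$, and
\begin{equation} \label{section}
\tr(\partial[y_c] \cdot \alpha) = c^\ast \alpha \qquad \text{for } \alpha \in H^p(U,M_0).
\end{equation}
The sheaf $\KMW_1$ has no non-zero sections with nowhere dense support. Hence $H^1_F(-,\KMW_1)$ is a Zariski sheaf on $U$.

\section{The Henselian Model}

In this section we replace $R$ and $R[t]$ by regular rings. Let $R = P/I$, where $P$ is a smooth $\QQ$-algebra. Let $A$ be the henselization of $P$ along $I$, and let $B$ be the henselization of $P[t]$ along $IP[t]$. Then $B$ is also the henselization of $A[t]$ along $IA[t]$, and
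\[
A/IA = R, \qquad B/IB = R[t], \qquad B/tB = A.
\]
Put $W = \Spec B$ and $W_0 = \Spec A$. These schemes are noetherian, essentially smooth and of finite dimension, and $W_0$ is a retract of $W$.

\begin{Le} \label{hensel}
The maps $B \ra R[t]$ and $A \ra R$ induce bijections on $K_1^G$, on $\Um_n/E_n$ for $n \geq 3$, and on $K_1^{(d)}$ for $d \geq 2$.
\end{Le}

\begin{proof}
We treat $B$; the proof for $A$ is the same. Points of smooth affine schemes lift along henselian pairs \cite{Elk}, so $G(B) \ra G(B/IB)$ is onto. The same holds for the elementary subgroups. An element of the kernel lies in the big cell, since $IB$ is in the Jacobson radical. As $G$ is simply connected, the points of the maximal torus are elementary, and so are those of the big cell. This proves the claim for $K_1^G$. The claims for $\SK_1$ and for $K_1^{(d)}$ follow.

Any lift of a unimodular row is unimodular. If $v,v' \in \Um_n(B)$ agree modulo $I$, the smooth affine $B$-scheme $\{g \in \SL_n \mid vg = v'\}$ has the point $1$ over $B/IB$. A lift of this point to $B$ is elementary by the first paragraph.
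\end{proof}

\begin{De}
For a sheaf of abelian groups $M$ put
\[
N^p(M) = \ker \big( H^p(W,M) \ra H^p(W_0,M) \big).
\]
Let $N^p_k(M)$ be the same group formed with $W_k$ and $(W_0)_k$.
\end{De}

The group $N^p(M)$ is a natural direct summand of $H^p(W,M)$, so short exact sequences of sheaves give long exact sequences. Note that $W_k$ is the model attached to the presentation $R \otimes k = (P \otimes k)/(I\otimes k)$.

\section{Transfers and Divisibility}

In this section we prove the following proposition.

\begin{Pro} \label{divisible}
Let $M_\ast$ be a homotopy module. Then $h$ and all positive integers act invertibly on $N^p(M_0)$, and the natural map
\[
N^p(M_0) \ra \big( N^p_k(M_0) \otimes \QQ \big)^\Gamma
\]
is an isomorphism for every $p$.
\end{Pro}

Put $V = \Spec B/IB \subset W$. In the next three lemmas $x \colon U \ra \Af^1_W$ is a separated \'etale map of finite type which is an isomorphism over $V$, and $a$, $b$ are two sections of $\pi \colon U \ra W$. They may intersect. All closed points of $W$ lie in $V$, so every open neighborhood of $U_V$ in $U$ contains both sections.

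\begin{Le} \label{compactify}
After replacing $U$ by an open neighborhood of $U_V$ the following holds.
\begin{enumerate}
\item The zero schemes of $y_a$ and $y_b$ are $a$ and $b$.
\item The scheme $U$ is open in a projective $W$-scheme $C$ on which the Cartier divisor $b$ is ample.
\end{enumerate}
\end{Le}

\begin{proof}
The zero scheme of $y_a$ is \'etale and separated over $W$, so $a$ is open and closed in it. The rest does not meet $U_V$, and we remove it. We do the same for $b$. This gives (1).

For (2) we contract components as in \cite[6.7]{BLR}. By Zariski's main theorem $U$ is open in a scheme $\overline{U}$ which is finite over $\PP^1_W$. The section $b$ is an affine Cartier divisor on $\overline{U}$ with trivial normal bundle. Hence the maps
\[
H^1(\overline{U},\sO((e-1)b)) \ra H^1(\overline{U},\sO(eb))
\]
are surjections of noetherian $B$-modules, and so they are bijective for large $e$. For such $e$ there is a section of $\sO(eb)$ without zeros on $b$. Together with the canonical section it defines a proper map $z \colon \overline{U} \ra \PP^1_W$ with $z^\ast(\infty) = eb$.

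Let $\overline{U} \ra C \ra \PP^1_W$ be the Stein factorization of $z$. The open set $U'$ where $z$ is quasi-finite is the preimage of an open subset of $C$, and maps isomorphically onto it. For $v \in V$ the curve $U_v = \Af^1_v$ is open in $\overline{U}_v$, and $z$ is not constant on it. So $U_V \subset U'$, and we replace $U$ by $U \cap U'$. The divisor $eb$ on $C$ is the pullback of $\infty$ under a finite map, hence ample.
\end{proof}

Fix such a $C$. Let $j \colon U \ra C$ be the inclusion and let $Z$ be the reduced complement. Write $1_a$, $1_b$ for the canonical sections of $\sO(a)$, $\sO(b)$. They have no zeros on $Z$.

\begin{Le} \label{root}
For every $m \geq 1$ there are a line bundle $\sN$ on $C$, a trivialization $\tau$ of $\sN|_Z$ and an isomorphism $\sN^{m} \cong \sO(a-b)$ which takes $\tau^m$ to $1_a/1_b$.
\end{Le}

\begin{proof}
In this proof cohomology is \'etale. Let $\mathcal{G}$ be the sheaf of units on $C$ which are $1$ on $Z$. Then $H^1(C,\mathcal{G})$ is the group $\Pic(C,Z)$ of line bundles trivialized on $Z$. The $m$-th power map of $\mathcal{G}$ is onto with kernel $j_!\mu_m$, so there is an injection
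\[
\Pic(C,Z)/m \ra H^2(C,j_!\mu_m) = H^2(W,R\pi_!\mu_m).
\]
The cohomology of a torsion sheaf on $W$ equals that of its restriction to $V$, by Gabber's theorem on henselian pairs \cite{Gab94}. Since $U_V = \Af^1_V$, proper base change identifies the target with
\[
H^2(V,\ZZ/m[-2]) = H^0(V,\ZZ/m).
\]
At a geometric point $v$ of $V$, the image of $(\sO(a-b),1_a/1_b)$ is the cycle class of $a_v - b_v$ in $H^2_c(\Af^1_v,\mu_m) = \ZZ/m$. This is the degree of the cycle, which is zero.
\end{proof}

\begin{Le} \label{pairing}
Let $\alpha \in H^p(U,M_0)$ satisfy $b^\ast \alpha = 0$. Then $a^\ast \alpha \in rh \cdot H^p(W,M_0)$ for every $r \geq 1$.
\end{Le}

\begin{proof}
Apply Lemma \ref{root} with $m = 4r$. As $b$ is ample, for large $e$ there is a section $\nu$ of $\sN(eb)$ which restricts to $\tau 1_b^e$ on $Z$. Consider the two sections
\[
1_a 1_b^{me} \qquad \text{and} \qquad 1_b \nu^m
\]
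of $\sO(a + meb)$. They agree on $Z$ and have no zeros there. Trivialize $\sO(a)$ and $\sO(b)$ on $U$ so that $1_a$, $1_b$ become $y_a$, $y_b$. Then the two sections become functions $f_0$, $f_1$ on $U$.

The zero set of $(1-\lambda) f_0 + \lambda f_1$ in $U \times \Af^1$ is closed in $C \times \Af^1$. It is therefore proper and quasi-affine over $W \times \Af^1$, that is, finite. Base change for the transfer and $\Af^1$-invariance of $H^p(-,M_0)$ give
\begin{equation} \label{homotopy}
\tr(\partial[f_0] \cdot \alpha) = \tr(\partial[f_1] \cdot \alpha).
\end{equation}

We have $f_0 = y_a (y_b^{2e})^{2r}$. So $[f_0] = [y_a] + rh[y_b^{2e}]$ by (\ref{relations}). By (\ref{section}) the left side of (\ref{homotopy}) is congruent to $a^\ast\alpha$ modulo $rh$.

A local generator of $\sN(eb)$ on $U$ gives an expression $f_1 = u\, y_b\, g^m$, where $g$ represents $\nu$ and $u$ is a unit. Another generator changes $g$ by a unit and $u$ by the $m$-th power of a unit. By (\ref{relations}) the sections $\langle u \rangle$ glue to a section $\epsilon$ of $\KMW_0$ on $U$. Likewise the classes $\partial(h[g])$ glue to a class $\gamma \in H^1_F(U,\KMW_1)$, where $F$ is the zero set of $f_1$. We have $h\gamma = 2\gamma$ and
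\[
\partial[f_1] = \epsilon\, \partial[y_b] + 2r\gamma = \epsilon\, \partial[y_b] + rh\gamma,
\]
since these identities hold locally. So the right side of (\ref{homotopy}) is congruent to $b^\ast(\epsilon\alpha) = 0$ modulo $rh$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{divisible}]
A class $\beta \in N^p(M_0)$ is the pullback of a class $\alpha$ on an affine \'etale neighborhood $U_0 \ra \Af^1_{W_0}$ of $\Spec R[t]$, which is an isomorphism modulo $I$. Put $U = U_0 \times_{W_0} W$ and pull $\alpha$ back to $U$. Let $a$ be the section given by the canonical map $W \ra U_0$. Let $b$ be the section given by the composite
\[
W \ra W_0 \ra W \ra U_0.
\]
Then $a^\ast\alpha = \beta$ and $b^\ast\alpha = 0$. Since $N^p(M_0)$ is a natural summand, Lemma \ref{pairing} shows that $rh$ acts surjectively on it.

This applies also to the kernel and the cokernel of $rh \colon M_\ast \ra M_\ast$. They are homotopy modules killed by $rh$, so all their groups $N^p$ vanish. By the long exact sequences $rh$ acts bijectively on $N^p(M_0)$. As $r$ is arbitrary, the first claim follows. It holds equally for $N_k^p(M_0)$.

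Restriction and the finite \'etale transfer for $k/\QQ$ preserve the nil-terms. The composite $\tr \circ \res$ is multiplication by the trace form $\langle 2 \rangle + \langle -2 \rangle = h$, see \cite{Hoy}. Base change gives $\res \circ \tr = 1 + \sigma$. Since $h$ and $2$ act invertibly, $\res$ is an isomorphism onto the invariants of the $\QQ$-vector space $N^p_k(M_0)$.
\end{proof}

\section{Nil-terms of Motivic Spaces}

In this section we extend Proposition \ref{divisible} to the spaces in $\sC$. For a simple sheaf of spaces $Y$ put
\[
Y^\sharp(X) = Y_\QQ(X_k)^{h\Gamma},
\]
where the superscript $h\Gamma$ denotes homotopy fixed points.

\begin{De}
A simple sheaf $Y$ is \emph{nil-rational} if the square
\begin{equation} \label{square}
\begin{split}
\xymatrix{
Y(W) \ar[r] \ar[d] & Y^\sharp(W) \ar[d] \\
Y(W_0) \ar[r] & Y^\sharp(W_0)
}
\end{split}
\end{equation}
is homotopy cartesian.
\end{De}

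\begin{Le} \label{closure}
A simple sheaf $Y$ is nil-rational in each of the following cases.
\begin{enumerate}
\item It is a retract of a nil-rational sheaf, or the fiber of a pointed map between nil-rational sheaves.
\item It maps to a tower of nil-rational sheaves $Y_i$, and the connectivity of $Y \ra Y_i$ tends to infinity.
\item It is of the form $\Omega^\infty \mathbf{E}$ for a motivic spectrum $\mathbf{E}$.
\item It lies in $\sC$.
\end{enumerate}
\end{Le}

\begin{proof}
1. All four corners of (\ref{square}) preserve retracts and fiber sequences of simple sheaves.

2. Taking sections over a smooth scheme of dimension $d$ lowers the connectivity of a map of sheaves by at most $d$. The same holds for a limit of such schemes. So $Y(W)$ is the homotopy limit of the $Y_i(W)$, and similarly for $Y_\QQ(W_k)$ and for $W_0$. Homotopy fixed points commute with homotopy limits. Hence (\ref{square}) is a homotopy limit of cartesian squares.

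3. First let $Y = K(M_0,n)$ for a homotopy module $M_\ast$. The vertical maps in (\ref{square}) are split surjections of infinite loop spaces, so it suffices to compare their fibers over zero. The $i$-th homotopy groups of these fibers are $N^{n-i}(M_0)$ and $(N^{n-i}_k(M_0) \otimes \QQ)^\Gamma$. They agree by Proposition \ref{divisible}. In general the Postnikov tower of $\Omega^\infty \mathbf{E}$ consists of principal fibrations classified by maps to such sheaves, and we apply (1) and (2).

4. Apply (1), (2) and (3) to the tower of Theorem \ref{tower}.
\end{proof}

\begin{Pro} \label{comparison}
Let $Y$ be a nil-rational motivic space and let $L = \prod_j L_{e_j}$ be a finite product with all $e_j \geq 2$. Suppose that a pointed map $\xi \colon Y \ra L$ induces an equivalence $Y_\QQ \simeq L$ over $k$. Then the map
\[
\pi_0 Y(W) \ra \pi_0 Y(W_0) \times \bigoplus_j \NK_1^{(e_j)}(R), \qquad y \mapsto \big(y|_{W_0},\, \xi(y) - \xi(y|_{W_0})\big)
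\]
is a bijection.
\end{Pro}

\begin{proof}
The map $Y^\sharp \ra L^\sharp$ is an equivalence, and $L$ is nil-rational by Lemma \ref{closure}. Comparing the squares (\ref{square}) for $Y$ and $L$ we get
\[
Y(W) \simeq Y(W_0) \times_{L(W_0)} L(W).
\]
The infinite loop space $L(W)$ is the product of $L(W_0)$ and the fiber of the restriction map. By Lemma \ref{hensel} the group of components of this fiber is $\bigoplus_j \NK_1^{(e_j)}(R)$.
\end{proof}

\section{A Calculation via Rational Homotopy Theory}

We now prove the results stated in the introduction. The representation $\rho_j$ is an invertible matrix over $\QQ[G]$, and so defines a class in $K_1(\QQ[G])$. Let $\xi_j \colon G \ra L_{d_j}$ be its weight $d_j$ part. We need two facts about $G$.

\begin{Pro} \label{cells}
Over $\QQ$ and over $k$, the suspension $\Sigma G$ lies in $\sC$.
\end{Pro}

\begin{Pro} \label{type}
Over $k$ the map $\xi = (\xi_j) \colon G \ra L = \prod_j L_{d_j}$ induces an equivalence $G_\QQ \simeq L$.
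\end{Pro}

For $\SL_n$ such a rational splitting is in \cite{AFH}. We first deduce the main results and prove the two propositions afterwards.

\begin{proof}[Proof of Theorems \ref{groups} and \ref{rows}]
All terms commute with filtered colimits of rings. So we may assume that $R$ is finitely generated and use the model of section 3.

The space $\Sigma G$ is nil-rational by Proposition \ref{cells} and Lemma \ref{closure}. It is simply connected, so $\Omega\Sigma G$ is nil-rational as the fiber of $\ast \ra \Sigma G$. The connected motivic group $G$ is the loop space of its motivic classifying space. Hence it is a retract of $\Omega\Sigma G$, and it is nil-rational. By Proposition \ref{type} we can apply Proposition \ref{comparison} to $\xi$. Theorem \ref{represent} and Lemma \ref{hensel} identify the sets of homotopy classes of maps from $W$ and $W_0$ to $G$ with $K_1^G(R[t])$ and $K_1^G(R)$. Thus the map of Theorem \ref{groups} is bijective. It is a homomorphism because the $\rho_j$ are homomorphisms and $K_1$ is abelian.

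For $n\geq 3$ the space $\Af^n \sm 0$ lies in $\sC$, so it is nil-rational. By Theorem \ref{spheres} we can apply Proposition \ref{comparison} to $s \colon \Af^n \sm 0 \ra L_n$. With Theorem \ref{represent} and Lemma \ref{hensel} this shows that the map of Theorem \ref{rows} is well defined and bijective.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cells}]
Let $T$ be the maximal torus and let $B^+$, $B^-$ be opposite Borel subgroups. The Bruhat cell $G_w = B^- w B^+$ is a product of $T$ and an affine space. Its codimension is the length of $w$, and its normal bundle is trivial. Let $X$ be the open union of the big cell $G_1$ and the cells $G_{s_i}$ of the simple reflections. By homotopy purity $G/X$ is an iterated cofiber extension of spaces $S^{2c,c} \wedge (G_w)_+$ with $c \geq 2$. So $G/X \in \sC$.

Let $X' \subset \Af^l$ be the open set where at most one coordinate vanishes. Stratifying its complement by tori, we see in the same way that $\Sigma X' \simeq \Af^l/X'$ lies in $\sC$.

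The fundamental weights $\omega_i$ identify $T$ with $\Gm^l$. Let $\Delta_i$ be the matrix coefficient of the highest weight vector in the $i$-th fundamental representation. On the big cell it is given by $\Delta_i(u^- t u^+) = \omega_i(t)$. On $G_{s_j}$ it is given by $\omega_i$ for $j \neq i$. Along $G_{s_i}$ it vanishes to first order, because its restriction to the $i$-th root subgroup $\SL_2$ is the upper left entry. We obtain a map $\Delta \colon X \ra X'$, which restricts to an $\Af^1$-equivalence $G_1 \ra \Gm^l$.

The cofiber of $\Delta$ is therefore the cofiber of $X/G_1 \ra X'/\Gm^l$. By purity the latter map is a wedge of $l$ maps
\[
S^{2,1} \wedge (\Gm^l)_+ \ra S^{2,1} \wedge (\Gm^{l-1})_+
\]
induced by coordinate projections. Each of them has cofiber $S^{4,2} \wedge (\Gm^{l-1})_+$, which lies in $\sC$. The cofiber sequences
\[
\mathrm{cofiber}(\Delta) \ra \Sigma X \ra \Sigma X', \qquad \Sigma X \ra \Sigma G \ra \Sigma(G/X)
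\]
now show that $\Sigma X$ and $\Sigma G$ lie in $\sC$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{type}]
We work over $k$. Since $-1$ is a square, rational motivic spectra are the same as rational motives \cite{CD}. Put $S = \prod_j (\Af^{d_j} \sm 0)$. By Theorem \ref{spheres} the map $S \ra L$ is a rational homology equivalence on stalks.

We first show that $\xi$ induces an isomorphism of rational motives. For a subset $J \subset \{1,\ldots,l\}$ put $d_J = \sum_{j \in J} d_j$. The products of the fundamental classes define a map
\[
M(L) \ra \bigoplus_J \QQ(d_J)[2d_J - |J|].
\]
It is an isomorphism, since the corresponding map for $S$ is one. Its composite with $M(\xi)$ is the map
\begin{equation} \label{motive}
M(G) \ra \bigoplus_J \QQ(d_J)[2d_J - |J|]
\end{equation}
given by the products of the $\xi_j$. By the choice of the $\rho_j$ it is an isomorphism on Betti realizations. The motive $M(G)$ is mixed Tate by the Bruhat decomposition. Betti realization is conservative on mixed Tate motives over a number field \cite{DG}. So (\ref{motive}) and $M(\xi)$ are isomorphisms.

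Let $S^2_\QQ$ be the rational $2$-sphere, a telescope of copies of $S^2$, and put
\[
D = S^2_\QQ \wedge \mathrm{cofiber}(\xi).
\]
We have just seen that $\Sigma^\infty D = 0$. By Proposition \ref{cells} the space $S^2_\QQ \wedge G$ lies in $\sC$. So does $S^2_\QQ \wedge L \simeq S^2_\QQ \wedge S$, because $\Sigma S$ is a wedge of spheres $S^{p,q}$ with $q \geq 2$ and $p - q \geq 2$. Hence $D \in \sC$.

Apply Theorem \ref{tower} to $D$. The pointed mapping spaces $\Map_\ast(D,\Omega^\infty \mathbf{E}_i)$ are contractible. By induction and passage to the limit, so is $\Map_\ast(D,D)$. Thus $D$ is motivically contractible.

It follows that $\xi$ induces an isomorphism on cohomology with coefficients in any strictly $\Af^1$-invariant sheaf of $\QQ$-vector spaces. Let $Y$ be a simple sheaf whose homotopy sheaves are of this kind. Its Postnikov tower shows that $\Map(L,Y) \ra \Map(G,Y)$ is an equivalence. The map $G \ra G_\QQ$ has the same property. Both $L$ and $G_\QQ$ are themselves such sheaves $Y$, so they are equivalent under $G$.
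\end{proof}

\begin{proof}[Proof of Corollary \ref{stability}]
By (\ref{motive}) the group $H^{2i-1}(\SL_n,\QQ(i))$ vanishes for $i > n$ over $k$, and hence over $\QQ$. So the class of the universal matrix in $\SL_n$ has only the weights $2, \ldots, n$. The same then holds for every matrix in $\SL_n(R[t])$. Now apply Theorem \ref{groups} with the standard representation.
\end{proof}

\begin{proof}[Proof of Corollary \ref{infinite}]
By Theorem \ref{groups} it remains to show that $\NK_1^{(i)}(R)$ vanishes if it has finite dimension. We use Farrell's argument \cite{Far}, in the form given in \cite[section 5]{GKM}. The Verschiebung $V_m$, induced by $t \mapsto t^m$, preserves weights. The corresponding transfer $F_m$ satisfies $F_mV_m = m$, and it kills any given element of $\NK_1(R)$ for all large $m$. So some $F_m$ kills the finite-dimensional space $\NK_1^{(i)}(R)$. Then $m$ kills it too, and it is zero.
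\end{proof}

Finally we record the graded form of Theorem \ref{groups}. It covers polynomial rings in several variables and affine cones.

\begin{Co} \label{graded}
Let $R = \bigoplus_{i \geq 0} R_i$ be a commutative graded $\QQ$-algebra. Then
\[
K_1^G(R) \cong K_1^G(R_0) \times \bigoplus_{j=1}^l \ker\big(K_1^{(d_j)}(R) \ra K_1^{(d_j)}(R_0)\big).
\]
\end{Co}

\begin{proof}
Write $g_0$ for the image of $g\in G(R)$ in $G(R_0)$, and define the map as in Theorem \ref{groups}, with $g_0$ in place of $g(0)$. We use the Swan--Weibel homotopy $\theta \colon R \ra R[t]$, which sends $r \in R_i$ to $rt^i$.

If $g$ is in the kernel, then $\theta(g)$ is elementary by Theorem \ref{groups}, and we set $t=1$. Given an element $\eta$ of the direct sum, Theorem \ref{groups} provides $g \in G(R[t])$ with $g(0) = 1$ and with invariants $\theta(\eta)$. Then $g(1) \cdot g(1)_0^{-1}$ maps to $(1,\eta)$. The first factor is the image of $G(R_0)$, so the map is onto.
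\end{proof}

\end{document}
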